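\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Low-temperature internal friction and thermal conductivity due to
kinks on dislocation dipoles in frozen random stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-frequency decrement due to edge dislocation dipoles is calculated for internal stresses that are random in space but constant in time. Kinks trapped by these stresses form tunneling systems, whose distribution is obtained exactly from the ground state of the dipole. In the semiclassical limit the decrement is independent of frequency, temperature and amplitude, and its value is an explicit average over the stress field. This removes the noise locked to the sound wave, and its two fitting parameters, on which the constant decrement of the string model rests. The average is evaluated in closed form for strong Gaussian stresses and for dilute point defects in a stress gradient. The same kinks give a $T^2$ thermal conductivity and a broad phonon resonance. An estimate for Al yields the observed order of magnitude of the decrement, but places the upper end of the plateau near 0.1 K, which is lower than observed.
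\end{abstract}

\maketitle

\section{Introduction}

Plastic deformation raises the low-temperature internal friction of pure Al, Nb and Ta to a nearly constant level close to that of glasses. It also lowers their lattice thermal conductivity to glass-like values.\cite{Liu,Was} The resemblance is incomplete. The excess specific heat and the slow heat release of a glass are absent.\cite{Was} In deformed Al, thermal phonons are scattered much more strongly than the tunneling model predicts from the internal friction.\cite{Vu}

The vibrating string model,\cite{GL} extended to dislocation dipoles,\cite{KG} gives a resonance at thermal phonon frequencies but too little loss in the kilohertz range. Churochkin, Sahling and Osipov,\cite{CSO} building on Ref.~\onlinecite{KC}, added a dichotomic stress noise of amplitude $\tilde\eta$ and switching rate $\alpha$. For a wave of amplitude $\sigma_0$ and frequency $\omega$ they found the low-frequency decrement
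\begin{equation}\label{old}
\Delta=8\pi\,\frac{\mu b^2\Lambda}{D}\,\frac{\tilde\eta^{2}}{\sigma_0^2}\,\frac{\alpha}{\omega}.
\end{equation}
Here $\mu$ is the shear modulus, $b$ the Burgers vector, $\Lambda$ the dislocation density and $D$ the dipole stiffness. This is constant only if the noise follows the wave, $\alpha\propto\omega$ and $\tilde\eta\propto\sigma_0$, and both ratios are free parameters. The hypothesis cannot be dropped within that model. A zero-mean force added to a linear equation leaves the mean displacement unchanged, so noise that is independent of the wave takes no energy from it.

Tunneling of dislocations or kinks has often been proposed as an alternative.\cite{Liu,HE,Kosugi,Hoehne} Vegge {\it et al.}\cite{Vegge} showed that kinks in Cu are light enough to tunnel and move almost freely in a perfect lattice. Their double wells must therefore come from disorder. It is known from the soft potential model of glasses that nearly quartic double wells give a plateau, whose height is a fitted constant.\cite{SPM} Fogler\cite{Fogler} applied this picture to a randomly pinned string and obtained a frequency-independent loss up to an undetermined factor. Monthus and Le Doussal\cite{MLD} counted the nearly degenerate positions of a domain wall in a Brownian potential, for equilibrium properties. To our knowledge, the height of the tunneling plateau has not been calculated for dislocations.

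We calculate it here for dipoles in a smooth, time-independent random stress. The result, Eq.~(\ref{main}), has the prefactor $\mu b^2\Lambda/D$ of Eq.~(\ref{old}). The arbitrary ratios are replaced by a number fixed by the kink parameters and the stress statistics. The new steps are an exact formula for the weight of the double wells, its semiclassical limit, and the evaluation of that limit for two kinds of stress. We also obtain the phonon scattering rate, whose absence for tunneling kinks was noted in Ref.~\onlinecite{CSO}.

\section{The model}

Consider a long edge dipole along $z$, with glide planes a distance $l$ apart. A relative displacement $u$ of its two lines costs $Du^2/4$ per unit length, where\cite{KG,CSO}
\begin{equation}
D=\frac{\mu b^2}{2\pi(1-\nu)l^2}
\end{equation}
and $\nu$ is the Poisson ratio. There is a length $\Lambda/2$ of dipoles per unit volume. The metal is well below its superconducting transition, so phonons are the only heat bath.

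We assume that the lines lie in Peierls valleys of spacing $a$, so that $u=aN(z)$ with integer $N$. Each unit step of $N$ is a kink of energy $\Gamma/2\gg k_BT$ and mass $M$. Kinks are treated as point particles, and their mutual interaction and the secondary Peierls relief are neglected. The resolved internal stress is $\sigma_s+\eta(z)$, where $\eta$ is a smooth random function. The energy is
\begin{equation}\label{energy}
\mathcal E=\frac{\Gamma}{2}\sum|\text{steps of }N|
+\int\Big[\frac{D}{4}a^2N^2-ab(\sigma_s+\eta)N\Big]dz .
\end{equation}
This applies if one line is immobile. It also applies if both lines feel the same stress, since the cheapest way to make a step of $N$ is then a single kink on either line. The constant $\sigma_s$ varies from dipole to dipole. We take it to be independent of $\eta$ and uniformly distributed modulo
\begin{equation}
\sigma_D=Da/2b .
\end{equation}
Finally, we assume that the kink pattern is that of the ground state.

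The ground state can be found by decomposing $N$ into level sets, as in total variation minimization.\cite{Chambolle} Raising $N$ from $j$ to $j+1$ changes the integrand of Eq.~(\ref{energy}) by $ab(\eta_j-\eta)$, where $\eta_j=(j+\frac12)\sigma_D-\sigma_s$. Up to a constant, $\mathcal E$ is therefore a sum over the sets $A_j=\{z:N(z)>j\}$ of the terms
\begin{equation}\label{level}
\frac{\Gamma}{2}\,(\text{number of ends of }A_j)-ab\int_{A_j}(\eta-\eta_j)\,dz .
\end{equation}
These terms may be minimized separately, because the minimizers are automatically nested. Indeed, let $A$ and $B$ be minimizers for two levels $\eta_A<\eta_B$. Replacing them by $A\cup B$ and $A\cap B$ adds no ends and lowers the sum of their energies by $ab(\eta_B-\eta_A)|B\setminus A|$. Hence $B\subset A$.

Equation~(\ref{level}) describes an Ising chain in a random field. A kink at the left end of an interval of $A_j$ has potential energy $\Phi$, and one at the right end has $-\Phi$, where
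\begin{equation}
\Phi(z)=ab\int^z(\eta-\eta_j)\,dz' .
\end{equation}
Call a point a $\Gamma$-minimum if, on both sides of it, $\Phi$ rises by $\Gamma$ before falling below its value there. Define $\Gamma$-maxima in the same way using $-\Phi$. Apart from ties, the ground-state kinks occupy exactly the $\Gamma$-minima and $\Gamma$-maxima.\cite{NP} This known result follows from stability against shifting a kink and against removing or inserting a pair.

An applied resolved stress $\sigma$ adds to $\sigma_s$. Increasing $\sigma_s$ by $\sigma_D$ simply raises $N$ by one, so the mean of $N$ changes by $\sigma/\sigma_D$. As in other systems with a statistical shift symmetry,\cite{Schulz} the equilibrium modulus defect is thus independent of the disorder:
\begin{equation}\label{R}
R=\frac{\mu\Lambda ab}{2\sigma_D}=\frac{\mu b^2\Lambda}{D}=2\pi(1-\nu)\Lambda l^2 .
\end{equation}
We suppose that $R\ll1$.

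Now lower the level $\eta_j$ continuously. By nesting, each point of the line is absorbed into $A_j$ exactly once. This can happen in three ways. A kink may slide past the point, which is a fast elastic response. A pair may appear or disappear, which involves the barrier $\Gamma$ and is frozen in the limit studied below. Or a kink may jump between two degenerate wells at $z_1$ and $z_2=z_1+s$. A jump has the tunneling action
\begin{equation}\label{S}
S=\frac1\hbar\int_{z_1}^{z_2}\sqrt{2M|\Phi(z)-\Phi(z_1)|}\;dz .
\end{equation}
The intervals $(z_1,z_2)$ of different jumps do not overlap. We define $F(S)\le1$ as the mean fraction of the line covered by jumps with action below $S$.

If $\eta$ has amplitude $\eta_0$ and varies over a length $\xi$, the typical kink frequency and action are
\begin{equation}\label{scales}
\Omega=\sqrt{ab\eta_0/M\xi},\qquad S_*=M\Omega\xi^2/\hbar .
\end{equation}
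The semiclassical limit is $S_*\gg1$.

\section{Internal friction}

We first express the decrement through $F$. Suppose that two wells are degenerate at the level $\bar\eta$. At a nearby level $\eta_j$ they form a two-level system with asymmetry $\varepsilon=abs(\bar\eta-\eta_j)$, to which the wave adds $abs\,\sigma$. The levels $\eta_j$ have uniform density $1/\sigma_D$. The number of such systems per unit length of dipole is therefore
\begin{equation}\label{count}
\frac{dF}{s}\,\frac{d\varepsilon}{ab\,s\,\sigma_D}.
\end{equation}

The tunnel splitting is $E_0\propto e^{-S}$. For a quartic double well with well frequency $\omega_w$ it is\cite{Garg} $E_0=2\hbar\omega_w\sqrt{6S/\pi}\,e^{-S}$. With $E=(\varepsilon^2+E_0^2)^{1/2}$, the standard relaxational and resonant parts of the linear compliance of one system are\cite{TM}
\begin{align}
\chi''_{\rm rel}&=\frac{(abs)^2}{4k_BT}\,
\frac{\varepsilon^2/E^2}{\cosh^2(E/2k_BT)}\,\frac{\omega\tau}{1+\omega^2\tau^2},\label{rel}\\
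\chi''_{\rm res}&=\frac{\pi}{4}(abs)^2\,\frac{E_0^2}{E^2}\tanh\frac{E}{2k_BT}\;\delta(E-\hbar\omega).\label{res}
\end{align}
The one-phonon relaxation rate is
\begin{equation}\label{tau}
\tau^{-1}=\frac{(\mu abs)^2}{8\pi\rho\hbar^4}
\Big(\frac{2}{5c_t^5}+\frac{4}{15c_l^5}\Big)E_0^2E\coth\frac{E}{2k_BT},
\end{equation}
where $\rho$ is the density and $c_t,c_l$ are the sound velocities. The decrement is $\pi\mu$ times the sum of $\chi''$ over a unit volume. As in Ref.~\onlinecite{CSO}, it refers to a wave whose shear stress is fully resolved on the glide system.

For $\hbar\omega\ll k_BT$ only Eq.~(\ref{rel}) matters. Let $S_\omega$ be the action for which $\omega\tau=1$ at $E=k_BT$, and suppose that $E_0\ll k_BT$ there. Then $\varepsilon^2/E^2$ may be replaced by one. Since $\tau$ is $e^{2S}$ times a slowly varying factor, the integral of $\omega\tau/(1+\omega^2\tau^2)$ over $S$ is $\pi/4$, up to a relative correction of order $1/S_\omega$. The remaining integral of $[4k_BT\cosh^2(\varepsilon/2k_BT)]^{-1}$ over $\varepsilon$ is one. Equations (\ref{R}), (\ref{count}) and (\ref{rel}) then give
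\begin{equation}\label{general}
\Delta=\frac{\pi^2}{4}\,R\,F'(S_\omega).
\end{equation}
Frequency and temperature enter only through $S_\omega$, and only logarithmically.

We next calculate $F$. Two wells are degenerate at some level if and only if
\begin{equation}
\eta(z_2)-\eta(z_1)=0,\qquad
\int_{z_1}^{z_2}\eta\,dz-\frac s2[\eta(z_1)+\eta(z_2)]=0 .
\end{equation}
Integration by parts shows that the left-hand sides are $sX$ and $-s^3Y/12$, where
\begin{equation}
X=\int_0^1\eta'(z_1+ts)\,dt,\qquad
Y=\int_0^1p(t)\,\eta''(z_1+ts)\,dt,\qquad p(t)=6t(1-t).
\end{equation}
At a solution, their Jacobian with respect to $(z_1,z_2)$ is $s\,\eta'(z_1)\eta'(z_2)$.

Let $\Theta=1$ if the pair is a jump of a ground-state kink, and $\Theta=0$ otherwise. Thus $\Theta=1$ means that $\Phi-\Phi(z_1)$, or its negative, lies between $0$ and $\Gamma$ inside the interval and reaches $\Gamma$ on both sides before becoming negative. By the Kac--Rice formula,\cite{AW} the number of jumps per unit length and per unit $s$ is
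\begin{equation}\label{KR}
12\,s^{-3}\big\langle\eta'(z_1)\eta'(z_2)\,\delta(X)\delta(Y)\,\Theta\big\rangle .
\end{equation}

The function $\Phi-\Phi(z_1)$ has double zeros at $z_1$ and $z_2$. The remainder formula of Hermite interpolation therefore gives
\begin{equation}
\Phi(z_1+ts)-\Phi(z_1)=\frac{ab}{24}\,s^4t^2(1-t)^2g(t),
\end{equation}
where $g(t)$ is a weighted mean of $\eta'''$ over the interval. It follows that $\eta'(z_1)=s^2g(0)/12$ and $\eta'(z_2)=s^2g(1)/12$, and that
\begin{equation}
S=\frac{\sqrt{Mab}}{12\sqrt3\,\hbar}\,s^3J,\qquad J=\int_0^1p(t)|g(t)|^{1/2}dt .
\end{equation}
Multiplying Eq.~(\ref{KR}) by $s$ and integrating, we obtain the exact expression
\begin{equation}\label{F}
F(S)=\frac1{12}\int_0^\infty ds\,s^2
\big\langle g(0)g(1)\,\delta(X)\delta(Y)\,\Theta\,\theta(y-s^3J)\big\rangle,\qquad
y=\frac{12\sqrt3\,\hbar S}{\sqrt{Mab}},
\end{equation}
where $\theta$ is the step function.

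The regime $S\ll S_*$ corresponds to $y\to0$. We take this limit for a stationary Gaussian field that has a spectral density with all moments finite. As $s\to0$, the triple $(X,Y,g(t))$ tends to the nondegenerate Gaussian triple $(\eta',\eta'',\eta''')$, uniformly in $t$. Fix $s_0$ so small that its covariance matrix is uniformly nondegenerate for $s<s_0$.

Jumps with $s>s_0$ contribute only $O(y^2)$. To see this, suppose that one of them covers a given point. Then it contains one of the two adjacent segments of length $s_0/2$. By Eq.~(\ref{S}), $|\Phi-\Phi(z_1)|=O(y^2)$ on nine tenths of that segment. Choose three points uniformly from its first, third and last fifths. For at least one eighth of the choices, the second divided difference of $\Phi$ is $O(y^2)$. But this difference is $ab/2$ times a weighted mean of $\eta'$, which has a bounded probability density. Averaging over the choices shows that the event has probability $O(y^2)$.

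For $s<s_0$ substitute $s^3=yv$. This part of $F/y$ becomes
\begin{equation}\label{scaled}
\frac1{36}\int_0^{s_0^3/y}dv\,
\big\langle g(0)g(1)\,\delta(X)\delta(Y)\,\Theta\,\theta(1-vJ)\big\rangle .
\end{equation}
The integrand is bounded. Markov's inequality with the weight $p$ also gives
\begin{equation}
\theta(1-vJ)\le2\int_0^1p(t)\,\theta\big(4v^{-2}-|g(t)|\big)\,dt .
\end{equation}
The triple $(X,Y,g(t))$ has a bounded density, and the conditional mean of $|g(0)g(1)|$ is bounded when $X=Y=0$ and $|g(t)|\le4$. The integrand is therefore $O(v^{-2})$ uniformly in $y$, and the limit may be taken under the integral.

At fixed $v$ we have $g\to\eta'''$ and $J\to|\eta'''|^{1/2}$. The value of $\Theta$ is decided within a finite distance, because $\Phi$ has a nonzero mean slope with probability one. It converges unless another extremum of $\Phi-\Phi(z_1)$ lies exactly at $0$ or $\pm\Gamma$, which has probability zero. The integral over $v$ gives $1/J$, so that
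\begin{equation}\label{I}
\lim_{y\to0}\frac{F}{y}=\frac{I}{36},\qquad
I=\big\langle\delta(\eta')\,\delta(\eta'')\,|\eta'''|^{3/2}\,\Theta\big\rangle .
\end{equation}
All derivatives in $I$ are taken at one point $z$. Here $\Theta=1$ if $z$ is a $\Gamma$-extremum for the level $\eta(z)$. One has $I>0$ for every $\Gamma$, since the field approximates any smooth profile on a finite interval with nonzero probability.

Thus $F$ is linear in $S$ for $S\ll S_*$. This suffices for Eq.~(\ref{general}), in which $F'$ is averaged over a range of $S$ of order one. Our main result is
\begin{equation}\label{main}
\Delta_{\rm pl}=\frac{\pi^2}{4}\,\frac{\mu b^2\Lambda}{D}\,
\frac{\hbar}{\sqrt{3Mab}}\,
\big\langle\delta(\eta')\,\delta(\eta'')\,|\eta'''|^{3/2}\,\Theta\big\rangle .
\end{equation}
It contains neither the frequency, nor the temperature, nor the amplitude of the wave. The phonon coupling in Eq.~(\ref{tau}) has dropped out as well.

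The active wells have $s\sim\xi(S_\omega/S_*)^{1/3}$ and $\omega_w\sim\Omega(S_\omega/S_*)^{1/3}$. Their barrier is $U=3S\hbar\omega_w/16$, so thermal activation overtakes tunneling when $U/k_BT=2S$, that is, at $k_BT_x=3\hbar\omega_w/32$. Equation~(\ref{main}) is therefore the leading term in the window
\begin{equation}\label{window}
1\ll S_\omega\ll S_*,\qquad E_0(S_\omega)\ll k_BT\ll k_BT_x,
\end{equation}
for amplitudes $abs\,\sigma_0\ll k_BT$. The corresponding frequency range is exponentially wide in $S_*$. Above $T_x$, as long as the active wells remain small, one expects the $T^{3/4}$ law of the soft potential model.\cite{SPM}

We now evaluate $I$ in two cases. The first is a strong Gaussian stress, $ab\eta_0\xi\gg\Gamma$. Any strict local extremum is a $\Gamma$-extremum for small enough $\Gamma$, so $\Theta\to1$. Let $\lambda_{2i}$ be the variance of the $i$th derivative of $\eta$. Then $\eta''$ is independent of $\eta'$ and $\eta'''$, and the variance of $\eta'''$ at $\eta'=0$ is $\lambda_6-\lambda_4^2/\lambda_2$. The absolute moment of order $3/2$ of a unit normal variable is $0.860$. Hence
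\begin{equation}
I=\frac{0.860}{2\pi}\,\frac{(\lambda_6-\lambda_4^2/\lambda_2)^{3/4}}{\sqrt{\lambda_2\lambda_4}} .
\end{equation}
For the correlation function $\eta_0^2\exp(-z^2/2\xi^2)$, the variances $\lambda_2,\lambda_4,\lambda_6$ are $\eta_0^2/\xi^2$, $3\eta_0^2/\xi^4$, $15\eta_0^2/\xi^6$, and
\begin{equation}\label{gauss}
\Delta_{\rm pl}=0.432\,R/S_* .
\end{equation}
For arbitrary $\Gamma$ this is an upper bound.

The second case is closer to a pure deformed metal. The other dislocations produce a locally uniform gradient, $\eta=Gz$ with $G>0$, which holds one kink at each level. Superimposed are point defects of small density $n$ and relaxation volume $\delta V$. Each kink stays on its own line and feels the defects near that line.

A center of dilatation at distance $r$ from the line, at angle $\phi$ from the glide plane, adds the stress\cite{HL}
\begin{equation}
\pm\frac{C\sin2\phi}{2r^3}\,f\Big(\frac{z-z_d}{r}\Big),\qquad
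f(x)=(1+x^2)^{-5/2},\qquad C=\frac{\mu|\delta V|(1+\nu)}{2\pi(1-\nu)} .
\end{equation}
The slope $|f'|$ is largest at $x^2=1/6$. There $|f'|=1080/7^{7/2}=1.190$ and $|f'''/f'|=72/7$. At one of these two points the slope of the defect stress opposes $G$, and the total slope is
\begin{equation}
\eta'=G\Big(1-\frac{r_c^4}{r^4}\Big),\qquad
r_c=r_0|\sin2\phi|^{1/4},\qquad r_0=\Big(\frac{0.595\,C}{G}\Big)^{1/4}.
\end{equation}
A double well exists for $r<r_c$, which is Labusch's criterion\cite{Labusch} applied to a kink. At $r=r_c$ we have $\eta'''=72G/7r_c^2$. The stress is then monotonic, so $\Theta=1$ for every $\Gamma$.

This field is not Gaussian, but the limit can be checked directly. To first order in $n$, $F=n\int s\,r\,dr\,d\phi$, taken over the defects with action below $S$. At fixed $\phi$ the action vanishes only as $r\to r_c$. There $s^2=24|\eta'|/\eta'''$, $r\,dr=r_c^2\,d|\eta'|/4G$, and the cutoff is $s^3=y/\sqrt{\eta'''}$. Therefore $\int s\,d|\eta'|=y\sqrt{\eta'''}/36$. By scaling, the radial integral is bounded by a constant times $yr_c$, so the limit commutes with the integral over $\phi$. We recover Eq.~(\ref{I}) with
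\begin{equation}
I=\frac{nr_0}{4\sqrt G}\sqrt{\frac{72}{7}}\int_0^{2\pi}|\sin2\phi|^{1/4}d\phi
=4.33\,\frac{nr_0}{\sqrt G}.
\end{equation}
With $\Omega=\sqrt{abG/M}$ and $S_*=M\Omega r_0^2/\hbar$, this gives
\begin{equation}\label{defects}
\Delta_{\rm pl}=6.17\,R\,\frac{nr_0^3}{S_*},\qquad nr_0^3\ll1 .
\end{equation}

For an estimate in Al we use $\mu=24.8$ GPa, $\nu=0.34$ and $\Lambda=10^{14}$ m$^{-2}$ from Ref.~\onlinecite{CSO}, and $a=b=0.286$ nm. We take $l=5$ nm, which is in the observed range.\cite{Kassner} It gives $R=0.010$, the value implied by the fit to the thermal conductivity of Al in Ref.~\onlinecite{CSO}. The typical gradient is $G=\mu b\Lambda/2\pi=1.1\times10^{14}$ Pa/m. We borrow the kink mass $M=8\times10^{-28}$ kg computed for Cu,\cite{Vegge} and assume 10 ppm of defects with $|\delta V|$ equal to 0.3 atomic volumes. Then
\begin{equation}
\Omega=1.1\times10^{11}\ {\rm s}^{-1},\quad r_0=3.8\ {\rm nm},\quad
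nr_0^3=0.03,\quad S_*=12,\quad \Delta_{\rm pl}\approx2\times10^{-4}.
\end{equation}
Random orientation of the glide systems reduces the last figure by a factor of five for shear waves. The measured value quoted in Ref.~\onlinecite{CSO} is $10^{-4}$.

This agreement is significant only in order of magnitude. At 50 mK and 1--90 kHz, Eq.~(\ref{tau}) gives $S_\omega\approx7$--$9$, which is not much smaller than $S_*$. The kink width\cite{Vegge} is also comparable with $r_0$. The same parameters give $s\approx6$ nm and $T_x\approx0.1$ K.

\section{Thermal conductivity}

The same double wells absorb thermal phonons resonantly. For $\omega\ll\Omega S_*^{-1/3}$ the resonant wells have large action, so $dS=-dE_0/E_0$ to leading order. In polar coordinates in the $(\varepsilon,E_0)$ half-plane one finds
\begin{equation}
\int_{-\infty}^{\infty}d\varepsilon\int_0^\infty\frac{dE_0}{E_0}\,
\frac{E_0^2}{E^2}\,\delta(E-\hbar\omega)=2 .
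\end{equation}
Equations (\ref{count}) and (\ref{res}) then give the usual relation of the tunneling model,\cite{TM}
\begin{equation}\label{dres}
\Delta_{\rm res}=2\Delta_{\rm pl}\tanh(\hbar\omega/2k_BT),
\end{equation}
with the coefficient now given by Eq.~(\ref{main}).

For $\omega\gg\Omega S_*^{-1/3}$ the phonons are scattered mainly by kinks fluttering in ordinary wells. A kink at a point where $|\eta'|=h$ has stiffness $abh$. Neglecting its small radiative width, its compliance is $\chi''=\pi(ab)^2\delta(abh-M\omega^2)$. By Rice's formula,\cite{AW} summed over the levels, there are $h\langle\delta(|\eta'|-h)\Theta\rangle\,dh/\sigma_D$ such kinks per unit length. Hence
\begin{equation}
\Delta_{\rm fl}=\pi^2R\,h\,\big\langle\delta(|\eta'|-h)\,\Theta\big\rangle,\qquad h=M\omega^2/ab .
\end{equation}
For a strong Gaussian stress, with $\Omega^2=ab\sqrt{\lambda_2}/M$, this is
\begin{equation}\label{flutter}
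\Delta_{\rm fl}=\pi\sqrt{2\pi}\,R\,\frac{\omega^2}{\Omega^2}\exp\Big(-\frac{\omega^4}{2\Omega^4}\Big).
\end{equation}
As a check, the Kramers--Kronig integral $(2/\pi^2)\int\Delta_{\rm fl}\,d\omega/\omega$ equals $R$, in agreement with Eq.~(\ref{R}). At finite $\Gamma$ the factor $\Theta$ removes shallow wells and steepens the low-frequency tail, as is known for pinned systems.\cite{Fogler,AR}

In the Debye approximation, with $x=\hbar\omega/k_BT$,
\begin{equation}
\kappa=\sum_{i=1}^3\frac{k_B}{6\pi^2c_i}\int\frac{\omega^2\tau_i\,x^2}{4\sinh^2(x/2)}\,d\omega,\qquad
\tau_i^{-1}=\tau_c^{-1}+\frac{o_i\,\omega}{\pi}\,\Delta(\omega).
\end{equation}
Here $\tau_c^{-1}$ is the boundary scattering rate, and $\Delta(\omega)$ is $\Delta_{\rm res}$ or $\Delta_{\rm fl}$ in its respective range. Averaging the squared resolved stress over orientations gives $o_t=1/5$ and $o_l=4c_t^2/15c_l^2$.

Let $k_BT\ll\hbar\Omega S_*^{-1/3}$, and let the sample be large enough for $\tau_c^{-1}$ to be negligible. Then Eq.~(\ref{dres}) applies. Using $\int_0^\infty x^3\coth(x/2)\,dx/[4\sinh^2(x/2)]=\pi^2$, we find
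\begin{equation}\label{kappa}
\kappa=\frac{\pi k_B^3T^2}{12\hbar^2\Delta_{\rm pl}}
\Big(\frac{10}{c_t}+\frac{15c_l}{4c_t^2}\Big).
\end{equation}

At higher temperatures the flutter takes over. Its peak, $4.8R$ at $\omega=\Omega$, exceeds $2\Delta_{\rm pl}$ more than a hundredfold for the parameters above. The thermal conductivity then falls well below Eq.~(\ref{kappa}), which is the direction of the discrepancy reported in Ref.~\onlinecite{Vu}. The estimated $\Omega$ is also close to the resonance frequency $10^{11}$ s$^{-1}$ fitted for Al in Ref.~\onlinecite{CSO}. The line shape is different, however, and we have not refitted the measured curves.

The model also gives a small specific heat. A tunneling kink has the deformation potential $\gamma=\mu abs/2$, about 40 eV in our estimate, compared with about 1 eV in glasses.\cite{TM} At a given plateau height the density of tunneling states is proportional to $\gamma^{-2}$. Their specific heat and heat release are thus about a thousand times smaller than in a glass with the same internal friction.

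\section{Summary}

Dislocation dipoles in a random stress can produce a decrement independent of frequency, temperature and amplitude without any noise that follows the wave. A frozen stress suffices, because it creates double wells for kinks. Their weight is given exactly by Eq.~(\ref{F}), and its semiclassical limit fixes the plateau, Eq.~(\ref{main}). The closed forms (\ref{gauss}) and (\ref{defects}) contain only parameters of the kinks, the dipoles and the stress field. The same kinks determine the thermal conductivity.

The result is asymptotic and does not account for all of the data. In our estimate for Al the tunneling plateau ends near 0.1 K, whereas the measured one extends into the kelvin range. Thermal activation and defects close to the core become important there, and we have not shown that they keep the decrement constant. We have also neglected the interaction between kinks and assumed the ground state. For a metastable kink pattern, $\Theta$ would have to be replaced by the actual occupation of the wells.

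Equation~(\ref{defects}) can be tested. At fixed dislocation structure it predicts $\Delta_{\rm pl}\propto n|\delta V|^{1/4}$. Adding a few ppm of point defects to a very pure deformed sample should therefore raise the plateau, as long as $nr_0^3\ll1$. The string model with an imposed noise makes no such prediction.

\begin{thebibliography}{99}
\bibitem{Liu} X. Liu, E. Thompson, B. E. White, and R. O. Pohl, Phys. Rev. B {\bf 59}, 11767 (1999).
\bibitem{Was} W. Wasserb\"ach, S. Abens, and S. Sahling, J. Low Temp. Phys. {\bf 123}, 251 (2001); W. Wasserb\"ach {\it et al.}, Phys. Status Solidi B {\bf 228}, 799 (2001); J. Low Temp. Phys. {\bf 127}, 121 (2002).
\bibitem{Vu} P. D. Vu, X. Liu, and R. O. Pohl, arXiv:cond-mat/0002413.
\bibitem{GL} A. Granato and K. L\"ucke, J. Appl. Phys. {\bf 27}, 583 (1956).
\bibitem{KG} G. A. Kneezel and A. V. Granato, Phys. Rev. B {\bf 25}, 2851 (1982).
\bibitem{CSO} D. V. Churochkin, S. Sahling, and V. A. Osipov, arXiv:cond-mat/0410027.
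\bibitem{KC} O. V. Kamaeva and V. M. Chernov, Phys. Solid State {\bf 44}, 1676 (2002).
\bibitem{HE} A. Hikata and C. Elbaum, Phys. Rev. Lett. {\bf 54}, 2418 (1985).
\bibitem{Kosugi} T. Kosugi, D. McKay, and A. V. Granato, J. Phys. IV {\bf 6}, C8-863 (1996).
\bibitem{Hoehne} F. Hoehne {\it et al.}, arXiv:1001.4612.
\bibitem{Vegge} T. Vegge {\it et al.}, Phys. Rev. Lett. {\bf 86}, 1546 (2001).
\bibitem{SPM} V. G. Karpov, M. I. Klinger, and F. N. Ignat'ev, Sov. Phys. JETP {\bf 57}, 439 (1983); M. A. Il'in, V. G. Karpov, and D. A. Parshin, {\it ibid.} {\bf 65}, 165 (1987); U. Buchenau, G. D'Angelo, G. Carini, X. Liu, and M. A. Ramos, Rev. Phys. {\bf 9}, 100078 (2022).
\bibitem{Fogler} M. M. Fogler, Phys. Rev. Lett. {\bf 88}, 186402 (2002).
\bibitem{MLD} C. Monthus and P. Le Doussal, arXiv:cond-mat/0407289.
\bibitem{Chambolle} A. Chambolle, Lect. Notes Comput. Sci. {\bf 3757}, 136 (2005).
\bibitem{NP} J. Neveu and J. Pitman, Lect. Notes Math. {\bf 1372}, 239 (1989); D. S. Fisher, P. Le Doussal, and C. Monthus, Phys. Rev. E {\bf 64}, 066107 (2001); O. Collin, G. Giacomin, and Y. Hu, arXiv:2401.03927.
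\bibitem{Schulz} U. Schulz, J. Villain, E. Br\'ezin, and H. Orland, J. Stat. Phys. {\bf 51}, 1 (1988).
\bibitem{Garg} A. Garg, Am. J. Phys. {\bf 68}, 430 (2000).
\bibitem{TM} J. J\"ackle, Z. Phys. {\bf 257}, 212 (1972); W. A. Phillips, Rep. Prog. Phys. {\bf 50}, 1657 (1987).
\bibitem{AW} J.-M. Aza\"is and M. Wschebor, {\it Level Sets and Extrema of Random Processes and Fields} (Wiley, Hoboken, 2009), Chaps. 3 and 6.
\bibitem{HL} J. P. Hirth and J. Lothe, {\it Theory of Dislocations}, 2nd ed. (Wiley, New York, 1982).
\bibitem{Labusch} R. Labusch, Cryst. Lattice Defects {\bf 1}, 1 (1969).
\bibitem{Kassner} M. E. Kassner and M. A. Wall, Metall. Mater. Trans. A {\bf 30}, 777 (1999).
\bibitem{AR} I. L. Aleiner and I. M. Ruzin, Phys. Rev. Lett. {\bf 72}, 1056 (1994).
\end{thebibliography}

\end{document}
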